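# On large homogeneous sets for filling families

Claude

*Autonomous unpublished manuscript*

ABSTRACT: We show that Fremlin's relation $P(\kappa,\kappa)$, which says that every $\frac12$-filling family of finite subsets of $\kappa$ has a homogeneous set of size $\kappa$, is a large cardinal property. A regular cardinal with this property is weakly compact in $L$, and a singular one is a limit of cardinals inaccessible in $L$. If $V=L$, then no regular cardinal has it.

&nbsp;

In [F, 1B], Fremlin has asked for which cardinals $\kappa,\lambda$ the following relation $P(\kappa,\lambda)$ holds: every $\frac12$-filling family on $\kappa$ has a homogeneous set of size $\lambda$. Here $\mathcal F\subseteq[\kappa]^{<\omega}$ is *$r$-filling* if it is closed under subsets and every finite $A\subseteq\kappa$ has a subset $B\in\mathcal F$ with $|B|\geq r|A|$. A set $X\subseteq\kappa$ is *homogeneous* if $[X]^{<\omega}\subseteq\mathcal F$.

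Schreier's family refutes $P(\omega,\omega)$, and CH refutes $P(\omega_1,\omega_1)$ (see [F, 1C]). The second example consists of the finite centered subfamilies of a family of sets of positive measure. Such an example cannot exist on a precaliber of measure algebras, for instance on $(2^{\aleph_0})^+$. In the other direction, Ramsey cardinals satisfy $P(\kappa,\kappa)$ (see [AD]), and further partial results are in [DP] and [DK]. In [D], Džamonja points out that it is not known whether Fremlin's property requires large cardinals.

We answer this question for the relation $P(\kappa,\kappa)$. We also show that for regular $\kappa$ no large cardinal property compatible with $V=L$ can replace Ramseyness.

**Theorem 1.** *Suppose that $\kappa$ is an infinite cardinal and $P(\kappa,\kappa)$ holds.*

*(a) If $\kappa$ is regular, then $\kappa$ is weakly compact in $L$.*

*(b) If $\kappa$ is singular, then $\kappa$ is a limit of cardinals which are inaccessible in $L$.*

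*(c) If $\kappa$ is regular, then $V\neq L$.*

All our counterexamples can be made $r$-filling for any given $r<1$. We do not determine the exact consistency strength of $P(\kappa,\kappa)$, and we do not know whether in $L$ it can hold at a singular limit of inaccessibles. Nothing is claimed about $P(\kappa,\lambda)$ for $\lambda<\kappa$.

The last step for (c) resembles an argument of Shelah and Spinas [SS]. In the proof of their Theorem 6, a long homogeneous set is obtained by chaining equations, each of which trades one coordinate of a tuple for a limit value. In their Lemma 3 a colouring is enriched so that the colour of a set records the colours of its subsets, and we use a version of this device. They derive the equations from $0^\sharp$. We go the opposite way: a large homogeneous set for a suitable filling family yields such equations, and chaining them yields $0^\sharp$.

We also use Todorčević's walks [T] and Jensen's method of the least counterexample [Jn]. The repeated passage from one tree of types to the next is modelled on Kaplan and Shelah [KS]. Splitting nodes of trees were used to build families of finite sets in [BLT].

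The families will come from the following notion.

**Definition 2.** Let $h$ assign a finite set $h(A)$ to every finite subset $A$ of some set $Z$. We call $h$ *sparse with constant $K$*, where $1\le K<\omega$, if $A\subseteq B$ implies $h(A)\subseteq h(B)$, and always $|h(A)|\leq K|A|$. For infinite $X\subseteq Z$ put $h(X)=\bigcup\{h(A):A\in[X]^{<\omega}\}$. We say that $h$ *strikes $y$ on $X$* if infinitely many members of $h(X)$ are ordered pairs with first coordinate $y$.

A composition of sparse maps is sparse, and $(h'\circ h)(X)=h'(h(X))$ holds for infinite $X$ as well.

**Lemma 3.** *Let $2\leq m<\omega$, and for $n<\omega$ let $h_n$ be a sparse map on $\kappa$ with constant $K_n$. Let $\mathcal F$ consist of all finite $B\subseteq\kappa$ such that, for all $n<\omega$ and $y\in B$, at most $m2^{n+1}K_n$ pairs in $h_n(B)$ have first coordinate $y$. Then $\mathcal F$ is $(1-\frac1m)$-filling. If $X$ is homogeneous for $\mathcal F$, then no $h_n$ strikes a member of $X$ on $X$.*

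*Proof:* As the $h_n$ are monotone, $\mathcal F$ is closed under subsets. Let $A$ be finite. For each $n$, at most $|A|/(m2^{n+1})$ ordinals are the first coordinate of more than $m2^{n+1}K_n$ pairs in $h_n(A)$. Deleting these from $A$, for all $n$, removes at most $|A|/m$ points and leaves a member of $\mathcal F$.

If $h_n$ strikes $y\in X$ on $X$, then some finite $B\subseteq X$ containing $y$ violates the condition for $n$ and $y$. ∎

By a *sequence* we mean a function whose domain is an ordinal, its *length*. For distinct sequences $s,t$ let $\Delta(s,t)$ be the largest $\xi$, not exceeding either length, with $s{\restriction}\xi=t{\restriction}\xi$. For a set $Y$ of sequences let
$$E(Y)=\{s{\restriction}(\Delta(s,t)+1): s,t\in Y,\ s\neq t,\ \Delta(s,t)<\mathrm{dom}(s)\}.$$
Every $e\in E(Y)$ has a last value, which we denote by $\mathrm{last}(e)$.

**Lemma 4.** *(a) $E$ is sparse with constant $2$.*

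*(b) Let $\lambda<\chi$ be regular and uncountable, $\lambda\in N\prec H(\chi)$, and $\delta=N\cap\lambda\in\lambda$. Let $Y\in N$ be a set of sequences of length less than $\lambda$. Suppose that $s\in Y$ has length at least $\delta$, and $s{\restriction}\eta\in N$ for all $\eta<\delta$. Then $s{\restriction}(\xi+1)\in E(Y)$ for cofinally many $\xi<\delta$.*

*Proof:* (a) Monotonicity is clear. We show that adding a sequence $s$ to a finite nonempty $Y$ adds at most two members to $E(Y)$. Choose $t\in Y$ with $\xi=\Delta(s,t)$ maximal, and let $t'\in Y$.

If $\Delta(s,t')<\xi$, then $\{s,t'\}$ contributes the same sequences as $\{t,t'\}$. If $\Delta(s,t')=\xi$ and $t'$ is longer than $\xi$, then either $t'{\restriction}(\xi+1)=t{\restriction}(\xi+1)$, or $\Delta(t,t')=\xi$ and so $t'{\restriction}(\xi+1)\in E(Y)$. Hence only $s{\restriction}(\xi+1)$ and $t{\restriction}(\xi+1)$ can be new.

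(b) Given $\eta<\delta$, by elementarity some $t\in Y\cap N$ extends $s{\restriction}\eta$. Its length is less than $\delta$, so $\eta\leq\Delta(s,t)<\delta$. ∎

A *$C$-sequence* on an ordinal $\lambda$ is a sequence $(C_\gamma:0<\gamma<\lambda)$ such that $C_{\gamma+1}=\{\gamma\}$ and $C_\gamma$ is club in $\gamma$ for limit $\gamma$. For $\xi\leq\beta<\lambda$, the *walk* from $\beta$ to $\xi$ is the finite sequence $\beta=\beta_0>\dots>\beta_k=\xi$ given by $\beta_{j+1}=\min(C_{\beta_j}\setminus\xi)$. We need the following standard fact.

**(W)** *Let $\delta\leq\beta$ be a limit ordinal. There are $j<\omega$ and $\gamma\geq\delta$, with $C_\gamma\cap\delta$ unbounded in $\delta$, such that for all sufficiently large $\xi<\delta$ the walk from $\beta$ to $\xi$ begins with the same terms $\beta_0,\dots,\beta_j=\gamma$, and $C_{\beta_i}\cap\xi=C_{\beta_i}\cap\delta$ for $i<j$.*

To see this, take the walk from $\beta$ to $\delta$, let $j$ be least such that $C_{\beta_j}\cap\delta$ is unbounded in $\delta$, and take $\xi$ above all $C_{\beta_i}\cap\delta$ with $i<j$. Note that either $\gamma=\delta$, or $\delta$ is a limit point of $C_\gamma$.

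A $C$-sequence is *coherent* if $C_\delta=C_\gamma\cap\delta$ whenever $\delta<\gamma$ is a limit point of $C_\gamma$. A *thread* is a club $D\subseteq\lambda$ such that $D\cap\delta=C_\delta$ for all limit points $\delta<\lambda$ of $D$. For regular uncountable $\lambda$, the principle $\square(\lambda)$ says that $\lambda$ carries a coherent $C$-sequence without a thread.

**Theorem 5.** *Assume $\square(\lambda)$. There are sparse maps $g_n$ $(n<\omega)$ on $\lambda$, with constant $2$, such that for every unbounded $X\subseteq\lambda$ and every $y<\lambda$, some $g_n$ strikes $y$ on $X$.*

**Corollary 6.** *If $\kappa$ is regular and not weakly compact in $L$, then $P(\kappa,\kappa)$ fails.*

*Proof of Corollary 6:* For $\kappa=\omega$ use Schreier's family. An uncountable regular $\kappa$ which is not weakly compact in $L$ satisfies $\square(\kappa)$, by results of Jensen and Todorčević (see [T, §1]). Apply Lemma 3 to the maps of Theorem 5. ∎

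*Proof of Theorem 5:* Let $(C_\gamma:0<\gamma<\lambda)$ witness $\square(\lambda)$. Write $C(\iota)$ for the $\iota$-th element of a set $C$ of ordinals, if it exists. The first claim is well known (compare [R]).

**Claim 1.** *There is $\iota<\lambda$ such that for $\lambda$ many $\zeta$ the set $T_\zeta=\{\delta<\lambda:\delta\text{ is a limit and }C_\delta(\iota)=\zeta\}$ is stationary.*

*Proof of Claim 1:* Otherwise, by Fodor's lemma, for every $\iota$ there is $b(\iota)<\lambda$ such that $C_\delta(\iota)\geq b(\iota)$ holds only for nonstationarily many $\delta$. A diagonal intersection gives a club $D$ of limit ordinals closed under $b$, such that $C_\delta(\iota)<b(\iota)$ whenever $\delta\in D$ and $C_\delta(\iota)$ exists.

Let $\gamma<\delta$ be in $D$. Every $C_\delta(\iota)$ with $\iota<\gamma$ lies below $\gamma$. As $C_\delta$ is unbounded in $\delta$, it follows that $C_\delta\cap\gamma$ has order type $\gamma$. So $\gamma$ is a limit point of $C_\delta$, and $C_\gamma=C_\delta\cap\gamma$. Hence $\bigcup_{\delta\in D}C_\delta$ is a thread, a contradiction. ∎

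Fix such an $\iota$, and fix $\phi:\lambda\to\lambda$ which maps $\{\zeta:T_\zeta\text{ is stationary}\}$ onto $\lambda$. For $\beta<\lambda$ define a sequence $f_\beta$ of length $\beta$ by
$$f_\beta(\xi)=(C_{\beta_j}\cap\xi:j<k),$$
where $\beta_0,\dots,\beta_k$ is the walk from $\beta$ to $\xi$. Let $g_n(A)$ be the set of all pairs $(\phi(\zeta),e)$ such that $e\in E(\{f_\beta:\beta\in A\})$, the $n$-th term of $\mathrm{last}(e)$ exists, and $\zeta$ is the $\iota$-th element of that term. By Lemma 4(a), $g_n$ is sparse with constant $2$.

Let $X$ and $y$ be given, and choose $\zeta$ with $T_\zeta$ stationary and $\phi(\zeta)=y$. For large $\chi$, choose $N\prec H(\chi)$ containing $X$ and the $C$-sequence, such that $\delta=N\cap\lambda\in T_\zeta$. Fix $\beta\in X\setminus\delta$.

**Claim 2.** *$f_\beta{\restriction}\eta\in N$ for all $\eta<\delta$.*

*Proof of Claim 2:* By coherence, each set $C_\gamma\cap\eta$ is finite or is the union of a finite set and some $C_{\eta'}$ with $\eta'\leq\eta$. Hence $f_\beta(\eta)\in N$.

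For $\xi<\eta$, the walk from $\beta$ to $\xi$ follows the walk from $\beta$ to $\eta$ up to the first $\beta_j$ such that $C_{\beta_j}$ meets $[\xi,\eta)$. It then continues from $\min((C_{\beta_j}\cap\eta)\setminus\xi)$. So $f_\beta{\restriction}\eta$ is computed from $\eta$, $f_\beta(\eta)$ and the $C$-sequence, which all belong to $N$. ∎

By (W) and coherence there is $n$ such that, for all sufficiently large $\xi<\delta$, the $n$-th term of $f_\beta(\xi)$ is $C_\delta\cap\xi$. For large $\xi$ its $\iota$-th element is $\zeta$. By Claim 2 and Lemma 4(b), we conclude that $(y,f_\beta{\restriction}(\xi+1))\in g_n(X)$ for cofinally many $\xi<\delta$. ∎

For singular $\kappa$, a set of size $\kappa$ need not be unbounded in any regular cardinal. We therefore compose the maps of Theorem 5 with sparse maps which move small sets downwards.

**Theorem 7.** *Let $\kappa$ be singular and let $\lambda_0<\kappa$ be an infinite cardinal. Assume that every regular $\lambda\in(\lambda_0,\kappa)$ carries a coherent $C$-sequence whose order types are bounded below $\lambda$. Then $P(\kappa,\kappa)$ fails.*

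*Proof:* Let $\lambda\in(\lambda_0,\kappa)$ be regular, with such a sequence, and let the infinite ordinal $\theta<\lambda$ bound the order types. Every regular cardinal below $\lambda$ is at most $\theta$, so $\lambda=|\theta|^+$. The sequence has no thread, so $\square(\lambda)$ holds.

For $\xi<\beta<\lambda$ let
$$r_\beta(\xi)=(\mathrm{otp}(C_{\beta_j}\cap\xi):j<k),$$
where $\beta_0,\dots,\beta_k$ is the walk from $\beta$ to $\xi$. This is the function $\rho_0$ of [T]. It has the following properties.

(i) Each $r_\beta$ is one-to-one, because $\beta$ and $r_\beta(\xi)$ determine the walk.

(ii) If $\gamma<\delta$ is a limit point of $C_\delta$, then $r_\gamma=r_\delta{\restriction}\gamma$, by coherence.

(iii) If $\gamma\leq\beta$ is a limit, there is a finite sequence $\sigma$ such that $r_\beta(\xi)=\sigma^\frown r_\gamma(\xi)$ for all sufficiently large $\xi<\gamma$. This follows from (W) and (ii).

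**Claim 1.** *Let $\mu<\lambda$ be regular and uncountable, and let $Y$ be a set of size $\mu$ whose members are initial segments of sequences $r_\beta$. Then $\{\mathrm{last}(e):e\in E(Y)\}$ has size $\mu$.*

*Proof of Claim 1:* We use induction on the least $\delta<\lambda$ which bounds the lengths of the members of $Y$. For $\eta<\delta$ let $Y_\eta=\{s{\restriction}\eta:s\in Y\}$. Since $E(Y_\eta)\subseteq E(Y)$, we may assume that $|Y_\eta|<\mu$ for all $\eta<\delta$.

If $\delta=\eta+1$, then $\mu$ many members of $Y$ of length $\delta$ have the same restriction to $\eta$. They belong to $E(Y)$ and have distinct last values, so we are done.

Suppose that $\delta$ is a limit. For $s\in Y$ of length less than $\delta$, let $\eta_s$ be its length. For $s$ of length $\delta$, use (iii) to choose $\eta_s<\delta$ and $\sigma_s$ with $s(\xi)=\sigma_s{}^\frown r_\delta(\xi)$ for all $\xi\in[\eta_s,\delta)$. For $\eta<\delta$ the map $s\mapsto s{\restriction}\eta$ is one-to-one on $\{s\in Y:\eta_s<\eta\}$, so this set has size less than $\mu$. As $|Y|=\mu$ is regular, we get $\mathrm{cf}(\delta)=\mu$.

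Let $D$ be a club in $\delta$ of order type $\mu$ consisting of limit points of $C_\delta$. For $\gamma\in D$ choose pairwise distinct $s_\gamma\in Y$ of length at least $\gamma$. By (ii) and (iii) there is $\tau_\gamma$ such that $s_\gamma(\xi)=\tau_\gamma{}^\frown r_\delta(\xi)$ for all sufficiently large $\xi<\gamma$. By Fodor's lemma there are $\eta<\delta$ and an unbounded $S\subseteq D\setminus(\eta+1)$ such that for $\gamma\in S$ this equation holds on $[\eta,\gamma)$.

Since $|Y_{\eta+1}|<\mu$, we may assume that $s_\gamma{\restriction}(\eta+1)$, and hence $\tau_\gamma$, is the same for all $\gamma\in S$. Then $b=\bigcup_{\gamma\in S}s_\gamma{\restriction}\gamma$ is a sequence of length $\delta$, and it is one-to-one by (i).

For all but at most one $\gamma\in S$ we have $s_\gamma\neq b$, and then $\xi_\gamma=\Delta(s_\gamma,b)\in[\gamma,\delta)$. Comparing $s_\gamma$ with $s_{\gamma'}$ for some $\gamma'\in S$ above $\xi_\gamma$, we see that $b{\restriction}(\xi_\gamma+1)\in E(Y)$. There are $\mu$ many distinct values $b(\xi_\gamma)$. ∎

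**Claim 2.** *For every infinite cardinal $\lambda\leq\kappa$ there are sparse maps $h^\lambda_n$ $(n<\omega)$ on $\lambda$, whose values are sets of ordinals, with the following property. If $\mu>\lambda_0$ is regular and $X\in[\lambda]^\mu$, then $|h^\lambda_n(X)\cap\mu|=\mu$ for some $n$.*

*Proof of Claim 2:* We use induction on $\lambda$. By inserting copies of the map with constant value $\emptyset$, we can always arrange that $h^\lambda_n$ has constant $2^n$. For $\lambda\leq\lambda_0$ there is nothing to prove.

Let $\lambda>\lambda_0$ be regular, so $\lambda=\nu^+$ with $\nu=|\theta|$ as above. Fix an injection $\pi$ of $(\theta+1)^{<\omega}$ into $\nu$, and put
$$u(A)=\{\pi(\mathrm{last}(e)):e\in E(\{r_\beta:\beta\in A\})\}.$$
The identity map takes care of $\mu=\lambda$. By Claim 1, the maps $h^\nu_n\circ u$ take care of all $\mu\leq\nu$.

Let $\lambda>\lambda_0$ be singular. Partition $\lambda$ into infinite sets $Z_i$ $(i<\mathrm{cf}\lambda)$ of size less than $\lambda$, and fix bijections $\pi_i:Z_i\to|Z_i|$. Take the maps
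$$A\mapsto\bigcup_i h^{|Z_i|}_n(\pi_i[A\cap Z_i])\qquad\text{and}\qquad A\mapsto h_n^{\mathrm{cf}\lambda}(\{i:A\cap Z_i\neq\emptyset\}).$$
Both have constant $2^n$. They suffice, since a set of regular size $\mu$ either has $\mu$ points in one $Z_i$ or meets $\mu$ many $Z_i$. ∎

For each cardinal $\nu\in[\lambda_0,\kappa)$ let $g^{\nu^+}_n$ be given by Theorem 5. For finite sets $A$ of ordinals put
$$g_n(A)=\bigcup_\nu g_n^{\nu^+}(A\cap[\nu,\nu^+)).$$
The intervals are disjoint, so $g_n$ is sparse with constant $2$. Apply Lemma 3 to the maps $g_n\circ h^\kappa_l$ $(n,l<\omega)$.

Let $X\in[\kappa]^\kappa$ and $y\in X$. Choose a cardinal $\nu\in[\lambda_0,\kappa)$ with $y<\nu^+$. By Claim 2, applied to a subset of $X$ of size $\nu^+$, some $h^\kappa_l(X)$ is unbounded in $\nu^+$. So some $g_n\circ h^\kappa_l$ strikes $y$ on $X$, and $X$ is not homogeneous. ∎

At a weakly compact cardinal every coherent $C$-sequence has a thread, so Theorem 5 does not apply. Instead we let the $C$-sequence depend on a type, and we pass through infinitely many trees of types.

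**Theorem 8.** *Assume that $V=L$ and $\kappa$ is a Mahlo cardinal. Then $P(\kappa,\kappa)$ fails.*

*Proof:* A *pattern* is a function $p:[\xi]^{<\omega}\to\omega$, where $\xi\leq\kappa$ is called the *level* of $p$. For $\eta\leq\xi$ let $p|\eta=p{\restriction}[\eta]^{<\omega}$. For $\eta<\xi$ let $p^\eta$ be the pattern of level $\eta$ given by
$$p^\eta(a)=p(a\cup\{\eta\}).$$
Let $\hat p$ be the sequence $(p|(\eta+1):\eta<\xi)$. For $\eta>0$ not exceeding the levels of $p$ and $q$, we have $\hat p{\restriction}\eta=\hat q{\restriction}\eta$ iff $p|\eta=q|\eta$.

Enumerate the formulas of set theory as $(\varphi_i:i<\omega)$, so that the free variables of $\varphi_i$ are among $v_0,\dots,v_i$. Define a pattern $c$ of level $\kappa$ by letting $c\{u_0<\dots<u_{k-1}\}$ be a code for the finite set
$$\{i<k:L_\kappa\models\varphi_i[u_0,\dots,u_i]\}.$$

For a finite set $A$ of patterns of level less than $\kappa$, let
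$$d(A)=\{\mathrm{last}(e)^\eta: e\in E(\{\hat p:p\in A\}),\ \mathrm{dom}(e)=\eta+1\}.$$
For finite $A\subseteq\kappa$ let $d_0(A)=\{c^x:x\in A\}$, and let $d_{n+1}=d\circ d_n$. By Lemma 4(a), $d_n$ is sparse with constant $2^n$.

Next we attach to every pattern $t$ of level $\gamma$, where $0<\gamma<\kappa$, a set $C_t\subseteq\gamma$ and a function $D_t:\omega\to\gamma$.

Suppose first that $\gamma$ is regular and uncountable. Let $\beta(t)<\gamma^+$ be the least $\beta>\gamma$ such that $t\in L_\beta$ and $L_\beta\models\mathrm{ZF}^-$. Let $C_t$ be the set of all $\xi<\gamma$ such that the Skolem hull of $\xi\cup\{\gamma,t\}$ in $L_{\beta(t)}$ meets $\gamma$ exactly in $\xi$. This set is club in $\gamma$. Let $D_t(i)$ be the ordinal below $\gamma$ which the $i$-th formula in two variables defines in $L_{\beta(t)}$ from the parameter $\gamma$. If there is no such ordinal, let $D_t(i)=0$.

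In all other cases let $D_t$ be constantly $0$. If $\gamma$ is a successor, let $C_t=\{\gamma-1\}$. If $\gamma$ is $\omega$ or a singular limit ordinal, let $C_t$ be the $<_L$-least club in $\gamma$ with no regular uncountable limit point.

**Claim 1.** *Let $t$ have level $\gamma$, and let $\delta<\gamma$ be a regular uncountable limit point of $C_t$. Then $D_{t|\delta}=D_t$.*

*Proof of Claim 1:* By our choices, $\gamma$ is regular and uncountable, and $\delta\in C_t$. Collapse the Skolem hull of $\delta\cup\{\gamma,t\}$ in $L_{\beta(t)}$ to $L_{\bar\beta}$. The collapse sends $\gamma$ to $\delta$ and $t$ to $t|\delta$. By elementarity and the minimality of $\beta(t)$, we have $\bar\beta=\beta(t|\delta)$. The ordinals below $\gamma$ which are definable from $\gamma$ belong to the hull. So they lie below $\delta$ and are fixed by the collapse. ∎

Let $p$ be a pattern of level $\beta<\kappa$. Then $(C_{p|\gamma}:0<\gamma\leq\beta)$ is a $C$-sequence. For $\xi<\beta$ let $\beta_0,\dots,\beta_k$ be the walk from $\beta$ to $\xi$ along this sequence, and let $f_p(\xi)$ be the function on $k\times\omega$ given by
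$$f_p(\xi)(j,i)=\min\{D_{p|\beta_j}(i),\xi\}.$$
For a finite set $A$ of patterns of level less than $\kappa$, let
$$g_{j,i}(A)=\{(\mathrm{last}(e)(j,i),e): e\in E(\{f_p:p\in A\}),\ (j,i)\in\mathrm{dom}(\mathrm{last}(e))\}.$$
Fix $m\geq2$. Let $\mathcal F$ be the family which Lemma 3 gives for a recursive enumeration of the maps $g_{j,i}\circ d_n$, with constants $2^{n+1}$.

As $\kappa$ is inaccessible, this construction defines $\mathcal F$ over $(L_\kappa,\in,c)$ without parameters. For an infinite ordinal $\gamma$, define $c_\gamma$ from $L_\gamma$ as $c$ was defined from $L_\kappa$, and let $\mathcal F_\gamma$ be the set defined over $(L_\gamma,\in,c_\gamma)$ by the same formula. Thus $\mathcal F=\mathcal F_\kappa$, and the operation $\gamma\mapsto\mathcal F_\gamma$ is absolute for transitive models of $\mathrm{ZF}^-$.

Suppose that $\mathcal F$ has an unbounded homogeneous set. Let $X$ be the $<_L$-least one, and let $y=\min X$. Since $\kappa$ is Mahlo, there is $N\prec L_{\kappa^+}=H(\kappa^+)$ which is closed under $\omega$-sequences and such that $\delta=N\cap\kappa$ is an inaccessible cardinal below $\kappa$. Being definable in $L_{\kappa^+}$, the objects $\kappa$, $c$, $X$, $y$ and $d_n(X)$ belong to $N$. Also $L_\delta\subseteq N$. Let $\pi:N\to L_\alpha$ be the collapse, so that $\pi(\kappa)=\delta$.

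**Claim 2.** *If $p\in d_n(X)$ has level at least $\delta$, then there is a pattern $b\in N$ of level $\kappa$ with $b|\delta=p|\delta$.*

*Proof of Claim 2:* Let $t=p|\delta$. If $t\in L_\alpha$, then $b=\pi^{-1}(t)$ is as required. So suppose that $t\notin L_\alpha$. Then $\beta(t)>\alpha$.

In $L_\alpha$, the set $\pi(X)=X\cap\delta$ is the $<_L$-least unbounded subset of $\delta$ which is homogeneous for $\mathcal F_\delta$. By absoluteness, and because $L_\alpha$ is an initial segment of $<_L$, the same is true in $L_{\beta(t)}$. Hence $y=\min(X\cap\delta)$ is definable in $L_{\beta(t)}$ from $\delta$. That is, $y=D_t(i)$ for some $i$.

Apply (W) to the $C$-sequence along $p$, obtaining $j$ and $\gamma$. Either $\gamma=\delta$, or $\delta$ is a limit point of $C_{p|\gamma}$. In both cases $D_{p|\gamma}=D_t$, in the second by Claim 1. Therefore $f_p(\xi)(j,i)=y$ for all sufficiently large $\xi<\delta$.

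For $\eta<\delta$, the sequence $f_p{\restriction}\eta$ has hereditary cardinality less than $\delta$, so it belongs to $L_\delta\subseteq N$. Thus Lemma 4(b) applies to $f_p$ and $\{f_q:q\in d_n(X)\}$. It shows that $g_{j,i}\circ d_n$ strikes $y$ on $X$, contradicting Lemma 3. ∎

**Claim 3.** *There are patterns $b_n\in N$ of level $\kappa$ and ordinals $\eta_0\geq\eta_1\geq\dots\geq\delta$ such that $b_0=c$ and, for all $n$:*

*(1) $b_n^{\eta_n}\in d_n(X)$;*

*(2) $\eta_{n+1}$ is the largest $\eta\leq\eta_n$ with $b_{n+1}|\eta=b_n^{\eta_n}|\eta$.*

*Proof of Claim 3:* Let $\eta_0=\min(X\setminus\delta)$. Suppose that $b_n$ and $\eta_n$ have been found, and put $p=b_n^{\eta_n}$. By Claim 2 choose $b_{n+1}\in N$ with $b_{n+1}|\delta=p|\delta$. Define $\eta_{n+1}$ by (2). Then $\eta_{n+1}\geq\delta$.

For every $\eta<\delta$ there is $q\in d_n(X)$ of level greater than $\eta$ with $q|(\eta+1)=b_{n+1}|(\eta+1)$, namely $p$. By elementarity such a $q$ exists for every $\eta<\kappa$. Take one for $\eta=\eta_{n+1}$. Then $\Delta(\hat q,\hat p)=\eta_{n+1}$, so
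$$b_{n+1}^{\eta_{n+1}}=q^{\eta_{n+1}}\in d_{n+1}(X).\qquad∎$$

Choose $n^*$ and $\eta^*$ such that $\eta_n=\eta^*$ for all $n\geq n^*$. Let
$$H=\{\eta<\kappa: b_n^\eta=b_{n+1}|\eta\text{ for all }n\geq n^*\}.$$
As $N$ is closed under $\omega$-sequences, $H\in N$. By (2) we have $\eta^*\in H\setminus\delta$. Hence $H$ is unbounded in $\kappa$.

Now we chain the equations which define $H$, as in [SS]. For $\gamma_0<\dots<\gamma_{k-1}$ in $H$,
$$b_{n^*}\{\gamma_0,\dots,\gamma_{k-1}\}=b_{n^*+1}\{\gamma_0,\dots,\gamma_{k-2}\}=\dots=b_{n^*+k-1}\{\gamma_0\}=b_{n^*+k}(\emptyset).$$
So $b_{n^*}$ is constant on $[H]^k$ for every $k$.

It remains to return from $b_{n^*}$ to $c$. For every finite $a\subseteq\delta$ there is $\eta$ above $a$ with $b_{n+1}(a)=b_n(a\cup\{\eta\})$, namely $\eta_n$. By elementarity such an $\eta$ exists for every finite $a\subseteq\kappa$. Applying this $n^*$ times, we find for every finite $w\subseteq\kappa$ a finite set $v$ above $w$ with $b_{n^*}(w)=c(w\cup v)$.

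By the definition of $c$, the value $b_{n^*}(w)$ therefore determines the truth value of $\varphi_i[w_0,\dots,w_i]$ in $L_\kappa$ for every $i<|w|$, where $w_0<w_1<\cdots$ lists $w$. Any two increasing tuples from $H$ can be end-extended within $H$ to tuples of the same arbitrarily large finite length. We conclude that $H$ is an uncountable set of indiscernibles for $L_\kappa$. By Silver's theorem (see [J, §30]), $0^\sharp$ exists. This contradicts $V=L$. ∎

*Proof of Theorem 1:* Part (a) is Corollary 6. Part (c) follows from (a) and Theorem 8, since weakly compact cardinals are Mahlo.

For (b), suppose that for some infinite cardinal $\lambda_0<\kappa$, no cardinal in $(\lambda_0,\kappa)$ is inaccessible in $L$. Then every regular $\lambda\in(\lambda_0,\kappa)$ equals $(\theta^+)^L$ for some cardinal $\theta$ of $L$. By Jensen's theorem that $\square_\theta$ holds in $L$ [Jn], such a $\lambda$ carries a coherent $C$-sequence with all order types at most $\theta$. So $P(\kappa,\kappa)$ fails by Theorem 7. ∎

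&nbsp;
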